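\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\newcommand{\head}[1]{\bigskip\noindent{\sc #1}\par\nopagebreak\medskip\noindent}
\newcommand{\qed}{\hfill$\Box$\par\bigskip}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\p}{\partial}

\begin{document}

\centerline{\bf\large Non-regular R-separation and modulated solitons}
\medskip
\centerline{\bf\large of the wave equation in every dimension}

\bigskip\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf ABSTRACT}

\bigskip

\noindent For every $n\ge3$ we construct rational orthogonal non-St\"ackel coordinates in $E^n$ in which the Helmholtz equation is R-separable. They include the cyclidic coordinates of Prus and Sym and exhaust all systems of that type. We then extend Friedlander's theorem on modulated solitons to $E^n$: the fronts are Dupin hypersurfaces, and the amplitudes are characterized by a conformal Laplace equation along each curvature leaf. This gives an explicit formula for the general modulated soliton in $E^4$. The corresponding formula is not exhaustive for any $n\ge5$. Solitons with a closed analytic front exist exactly for odd $n$, and the front can have a constant number of distinct principal curvatures exactly for $n=3,5,7,9,13$.

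\bigskip\bigskip

Which waves can carry an arbitrary signal without distorting it? In the form that \cite{PS} attributes to H.~Schmidt, the problem is to find smooth real functions $F\not\equiv0$ and $w$ on a domain of $E^n$ such that
\begin{equation}
{\cal F}(x,t)=F(x)\,G[w(x)-t]\label{sol}
\end{equation}
solves $\Delta{\cal F}={\cal F}_{,tt}$ for every $C^2$-function $G$. Following \cite{PS} we call (\ref{sol}) a {\it modulated soliton}. The level sets of $w$ are its {\it fronts}. Collecting the coefficients of $G''$, $G'$ and $G$, and noting that a non-zero harmonic function is non-zero on a dense set, we obtain the equivalent system
\begin{equation}
|\nabla w|=1,\qquad 2\,\nabla w\cdot\nabla F+F\Delta w=0,\qquad \Delta F=0.\label{sys}
\end{equation}
The second equation is the transport equation.

Friedlander \cite{Fr} solved (\ref{sys}) in $E^3$, where the fronts are Dupin cyclides and their degenerations. Prus and Sym \cite{PS} recovered and corrected his formulae from a non-regular R-separation of the Helmholtz equation
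\begin{equation}
(\Delta+k^2)f=0\label{helm}
\end{equation}
in $E^3$. Sym and Szereszewski later gave conditions for R-separability of an $n$-dimensional diagonal metric \cite{SS} and studied conformally flat four-dimensional binary metrics \cite{SS2}. The Dupin-cyclidic metrics of \cite{SS} are three-dimensional. In higher dimensions particular undistorted waves of Bateman type are known \cite{KPe,KPl}, but we know of no counterpart of Friedlander's classification for any $n>3$.

We have a mathematical and a physical goal. The first is to find all coordinate systems of Prus--Sym type in $E^n$ (Theorems 1 and 3). The second is to characterize the solutions of (\ref{sys}) for all $n$ (Theorem 2), to list them for $n\le4$ (Theorem 4), and to decide in which dimensions a front can be closed (Theorem 5).

\bigskip

The geometry we need is that of Dupin hypersurfaces; see \cite{CR} for the following facts. Let $M\subset E^n$ be a hypersurface with unit normal $N$ and shape operator $S=-dN$. On an open dense subset its distinct principal curvatures $\kappa_1,\dots,\kappa_g$ have locally constant multiplicities $m_1,\dots,m_g$. There they are smooth, and their eigenspaces $E_i$ form integrable distributions. A hypersurface with constant multiplicities is {\it proper Dupin} if each $\kappa_i$ is constant on the leaves of $E_i$. For $m_i\ge2$ this condition is automatic. The leaves are then open parts of $m_i$-dimensional spheres or planes, and we write $K_i$ for the inverse square of the radius ($K_i=0$ for a plane). The hypersurface is {\it holonomic} if it has local coordinates in which each $E_i$ is spanned by coordinate fields. Equivalently, all $E_i+E_j$ are integrable. This always holds for $g\le2$.

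Dajczer, Florit and Tojeiro \cite{DFT} generate all holonomic Dupin hypersurfaces recursively, by solving linear differential systems. We use a closed formula instead. It rests on a matrix whose $i$-th row depends only on the $i$-th group of variables. This device goes back to St\"ackel, and Ferapontov \cite{Fe} used it in a related way for weakly nonlinear hydrodynamic systems.

\bigskip

Split $\{1,\dots,n-1\}$ into blocks $I_1,\dots,I_g$ of sizes $m_1,\dots,m_g$. Write $\uu_i=(u_a)_{a\in I_i}$, $\p_a=\p/\p u_a$ and $\Delta_i=\sum_{a\in I_i}\p_a^2$. Choose a real row $\mu=(\mu_1,\dots,\mu_g)$ with distinct entries, a real $(n-1)\times g$ matrix $B$, and a real $g\times g$ matrix $C$ such that
\begin{equation}
C+C^T=B^TB+\mu^T\mu.\label{con}
\end{equation}
Thus $B$ and the skew part of $C$ are arbitrary. Define a $g\times g$ matrix $\Phi$ and a row $H=(H_1,\dots,H_g)$ by
\begin{equation}
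\Phi_{ij}=\delta_{ij}+\sum_{a\in I_i}u_aB_{aj}+\tfrac12|\uu_i|^2C_{ij},\qquad H\Phi=(1,\dots,1)-w\mu.\label{Phi}
\end{equation}
Our coordinates $(u_1,\dots,u_{n-1},w)$ are given by
\begin{equation}
x_a=H_iu_a+\tfrac12\sum_jB_{aj}H_j|\uu_j|^2\quad(a\in I_i),\qquad
x_n=w+\tfrac12\sum_j\mu_jH_j|\uu_j|^2.\label{coord}
\end{equation}
We work near the origin, where $\det\Phi$ and all $H_i$ are positive.

\head{Theorem 1}
{\it The coordinates (\ref{coord}) are orthogonal, with
\begin{equation}
|dx|^2=dw^2+\sum_iH_i^2\,|d\uu_i|^2.\label{met}
\end{equation}
Put $R=(\det\Phi)^{-1}\prod_iH_i^{-m_i/2}$. Then for every function $\varphi$
\begin{equation}
\Delta(R\varphi)=R\,\Lambda\varphi,\qquad \Lambda=\p_w^2+\sum_iH_i^{-2}\Delta_i.\label{conj}
\end{equation}
In particular (\ref{helm}) has the solutions $f=R\,U_1(u_1)\cdots U_{n-1}(u_{n-1})\,W(w)$, where $W''+k^2W=0$, $U_a''=\nu_aU_a$, and the constants $\nu_a$ sum to zero in each block.}

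\head{Proof}
Introduce rows $y,z$ with $y_a=H_iu_a$ for $a\in I_i$ and $z_i=\frac12H_i|\uu_i|^2$. By (\ref{Phi}), $dy\,B+dz\,C+\mu\,dw=-dH$. Using (\ref{con}) we get
\begin{align*}
|dx|^2&=|dy+dz\,B^T|^2+(dw+dz\,\mu^T)^2\\
&=dw^2+|dy|^2+2\,(dy\,B+dz\,C+\mu\,dw)\,dz^T=dw^2+|dy|^2-2\,dH\,dz^T.
\end{align*}
Since $\sum_{a\in I_i}dy_a^2-2\,dH_i\,dz_i=H_i^2|d\uu_i|^2$, this is (\ref{met}).

Let $\Phi_i$ and $C_i$ be the rows of $\Phi$ and $C$, and let $\Psi_j$ be the columns of $\Phi^{-1}$. For $a\in I_i$ put $\beta_{aj}=-(\p_a\Phi_i)\Psi_j$. Only the row $\Phi_i$ depends on $\uu_i$. Hence, for $a,a'\in I_i$,
\begin{gather}
\p_a\Psi_j=\beta_{aj}\Psi_i,\qquad \p_aH_j=\beta_{aj}H_i,\qquad \p_wH_j=-\mu\Psi_j,\qquad \p_a\log\det\Phi=-\beta_{ai},\label{d1}\\
\p_{a'}\beta_{aj}=\beta_{ai}\beta_{a'j}-(\p_a\p_{a'}\Phi_i)\Psi_j.\label{d2}
\end{gather}

We now verify Darboux's two conditions of R-separability (cf.\ \cite{SS}). The volume density of (\ref{met}) is $J=\prod H_i^{m_i}$. The function $R^2J=(\det\Phi)^{-2}$ does not depend on $w$, and by (\ref{d1}) $R^2JH_i^{-2}$ does not depend on $\uu_i$. Therefore
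\[
\Delta(R\varphi)=\varphi\,\Delta R+R^{-1}\dv(R^2\nabla\varphi)=\varphi\,\Delta R+R\,\Lambda\varphi.
\]
Taking $\varphi=1/R$, we see that it remains to prove $\Lambda(1/R)=0$.

Put $s=-\log R$ and
\[
p_{aj}=\frac{\beta_{aj}}{H_j},\qquad p_{0j}=\frac{\p_wH_j}{H_j},\qquad \bar p_a=\tfrac12\sum_jm_jp_{aj},\qquad \gamma_{ij}=\frac{C_i\Psi_j}{H_iH_j}.
\]
For $a\in I_i$, (\ref{d1}) and (\ref{d2}) give
\[
s_{,a}=H_i(\bar p_a-p_{ai}),\qquad \p_aH_i=H_i^2p_{ai},\qquad \p_ap_{aj}=H_i(p_{ai}p_{aj}-p_{aj}^2-\gamma_{ij}).
\]
Also $s_{,w}=\bar p_0$ and $\p_wp_{0j}=-p_{0j}^2$. It follows that
\begin{align*}
H_i^{-2}(s_{,aa}+s_{,a}^2)&=\bar p_a^{\,2}-\tfrac12\sum_jm_jp_{aj}^2+\gamma_{ii}-\tfrac12\sum_jm_j\gamma_{ij},\\
s_{,ww}+s_{,w}^2&=\bar p_0^{\,2}-\tfrac12\sum_jm_jp_{0j}^2.
\end{align*}
Adding these equations we find
\[
R\,\Lambda(1/R)=\tfrac14\sum_{i,j}m_im_jq_{ij}-\tfrac12\sum_im_iq_{ii},\qquad q_{ij}=\sum_{a=0}^{n-1}p_{ai}p_{aj}-\gamma_{ij}-\gamma_{ji}.
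\]
Now $H_iH_jq_{ij}=\Psi_i^TQ\Psi_j$, where
\begin{equation}
Q=\mu^T\mu+\sum_l\Big(\sum_{a\in I_l}\p_a\Phi_l^T\,\p_a\Phi_l-\Phi_l^TC_l-C_l^T\Phi_l\Big).\label{Q}
\end{equation}
Each bracket is constant, because $\p_a\p_{a'}\Phi_l=\delta_{aa'}C_l$ for $a,a'\in I_l$. At $u=0$ we have $Q=\mu^T\mu+B^TB-C-C^T=0$. Hence all $q_{ij}$ vanish. \qed

In the Kalnins--Miller theory, regular orthogonal R-separation of (\ref{helm}) requires a metric in St\"ackel form \cite{Mi}. For (\ref{met}), Levi-Civita's conditions \cite{LC} for this form require that $H_i^2\,\p_a(H_j^{-2})=-2\beta_{aj}(H_i/H_j)^3$ be independent of $w$ for $a\in I_i$. For $j\ne i$ this forces $\beta_{aj}\equiv0$. Then $\gamma_{ij}=0$ by (\ref{d2}), and $q_{ij}=0$ becomes $\mu_i\mu_j=0$ at the origin. So our separation is {\it non-St\"ackel and non-regular whenever two of the $\mu_i$ are non-zero}, and in particular whenever $g\ge3$.

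The system (e-h) of \cite{PS} belongs to the case $n=3$, $g=2$, with $u_1,u_2$ proportional to $\tan(u/2)$ and $\tanh(v/2)$. The next theorem assumes no coordinate system. It also explains the constant in the equation $U''+\frac14U=0$ of \cite{PS}: this is the conformal Laplace equation of a circle.

\head{Theorem 2}
{\it Let $M\subset E^n$ be a connected hypersurface whose principal curvatures have constant multiplicities. Write nearby points as $p+wN(p)$ with $p\in M$. A function $F\not\equiv0$ forms a modulated soliton with $w$ if and only if $M$ is proper Dupin and
\begin{equation}
F=A(p)\prod_i(1-w\kappa_i)^{-m_i/2},\label{amp}
\end{equation}
where, for each $i$ and on each leaf $L_i$ of $E_i$,
\begin{equation}
Y_iA:=\sigma_i\Big(\Delta_{L_i}-\frac{m_i(m_i-2)}4K_i\Big)\frac A{\sigma_i}=0,\qquad \sigma_i=\prod_{j\ne i}|\kappa_i-\kappa_j|^{m_j/2}.\label{Y}
\end{equation}}

\head{Proof}
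Put $\lambda_i=1-w\kappa_i$ and $\phi=\frac12\sum m_i\log\lambda_i$. Then $\Delta w=2\phi_{,w}$, so the transport equation says that $F=Ae^{-\phi}$, which is (\ref{amp}). Let $M_w$ be the parallel hypersurface and $S_w=S(1-wS)^{-1}$ its shape operator. For such $F$,
\begin{equation}
\Delta F=\Delta_{M_w}F-(\phi_{,ww}+\phi_{,w}^2)F=\Big(\Delta_{M_w}+\tfrac12\tr S_w^2-\tfrac14(\tr S_w)^2\Big)F.\label{lap}
\end{equation}
In the rest of this proof $\nabla$ and $\dv$ refer to $M$, and $\pi_i$ is the orthogonal projection onto $E_i$.

\medskip
{\it The Dupin condition is necessary.} With $P=\sum\lambda_i^{-2}\pi_i$, formula (\ref{lap}) reads
\[
e^{\phi}\Delta F=\dv(P\nabla A)-\big[\dv(P\nabla\phi)+\langle P\nabla\phi,\nabla\phi\rangle+\phi_{,ww}+\phi_{,w}^2\big]A,
\]
where $\nabla\phi=-\frac w2\sum m_j\lambda_j^{-1}\nabla\kappa_j$. For fixed $p$ the right side is rational in $w$, so if $\Delta F=0$ it vanishes for all $w$. Suppose $\kappa_i(p)\neq0$. Multiply by $\lambda_i^4$ and let $w\to1/\kappa_i$. Only the first two terms in the bracket contribute, and we get
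\[
\big(\tfrac32m_i-\tfrac14m_i^2\big)\,\kappa_i^{-2}\,|\pi_i\nabla\kappa_i|^2A=0.
\]
The function $A$ is non-zero on a dense set. So for $m_i=1$ we have $\pi_i\nabla\kappa_i=0$ wherever $\kappa_i\ne0$. The same holds in the interior of $\{\kappa_i=0\}$, hence everywhere by continuity. For $m_i\ge2$ it is automatic.

\medskip
{\it An operator identity.} We claim that on every proper Dupin hypersurface
\begin{equation}
\sum_iY_i=\Delta_M+\tfrac12\tr S^2-\tfrac14(\tr S)^2.\label{id}
\end{equation}
By the Codazzi equation $T(X,X',X'')=\langle(\nabla_XS)X',X''\rangle$ is symmetric. For sections $X'$ of $E_j$ and $X''$ of $E_i$,
\[
T(X,X',X'')=(\kappa_j-\kappa_i)\langle\nabla_XX',X''\rangle+(X\kappa_j)\langle X',X''\rangle.
\]
So the leaves of $E_j$ are umbilical in $M$, and their mean curvature vector $\eta_j$ satisfies
\begin{equation}
\pi_i\eta_j=\frac{\pi_i\nabla\kappa_j}{\kappa_j-\kappa_i}\quad(i\ne j),\qquad K_j=\kappa_j^2+|\eta_j|^2.\label{eta}
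\end{equation}
Put $\eta=\sum m_j\eta_j$. The Dupin condition gives $\pi_i\nabla\log\sigma_i=\frac12\pi_i\eta$. For a section $X$ of $E_i$ we have $\dv_{L_i}X=\dv X+\langle\eta,X\rangle$. These two facts yield
\[
\sum_i\sigma_i\,\Delta_{L_i}\,\sigma_i^{-1}=\Delta_M-\tfrac12\dv\eta-\tfrac14|\eta|^2.
\]
By (\ref{eta}), the claim (\ref{id}) is therefore equivalent to
\begin{equation}
\sum_{i\ne j}m_im_j\kappa_i\kappa_j=2\dv\eta+|\eta|^2+\sum_im_i(m_i-2)|\eta_i|^2.\label{gauss}
\end{equation}

We use Walczak's formula \cite{Wa}, which holds for any distribution $E$ on a Riemannian manifold. Let $e_a,e_{a'}$ run over an orthonormal frame of $E$, and $e_b,e_{b'}$ over one of $E^\perp$. For any three frame vectors put $\Gamma_{rr'r''}=\langle\nabla_{e_r}e_{r'},e_{r''}\rangle$, and let $\zeta=\sum\Gamma_{aab}e_b$, $\zeta'=\sum\Gamma_{bba}e_a$. Then the sectional curvatures satisfy
\[
\sum\operatorname{sec}(e_a,e_b)=\dv(\zeta+\zeta')+|\zeta|^2+|\zeta'|^2-\sum\Gamma_{aa'b}\Gamma_{a'ab}-\sum\Gamma_{bb'a}\Gamma_{b'ba}.
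\]
Take $E=E_i$ and a frame of principal vectors. By the Gauss equation the left side is $\sum_{j\ne i}m_im_j\kappa_i\kappa_j$. On the right, $\zeta=m_i\eta_i$, $\zeta'=\pi_i\eta$, and the first sum equals $m_i|\eta_i|^2$. In the second sum, the terms with $e_b,e_{b'}\in E_j$ add up to $m_j|\pi_i\eta_j|^2$. A term with $e_b\in E_j$, $e_{b'}\in E_l$ and $j\ne l$ equals
\[
\frac{T(e_a,e_b,e_{b'})^2}{(\kappa_j-\kappa_i)(\kappa_l-\kappa_i)}.
\]
Now sum over $i$. The terms of this last kind cancel, since $T$ is symmetric and the cyclic sum of $(\kappa_j-\kappa_i)^{-1}(\kappa_l-\kappa_i)^{-1}$ is zero. What remains is (\ref{gauss}).

\medskip
{\it Conclusion.} If $M$ is proper Dupin, so is $M_w$. It has the same principal distributions, and its principal curvatures are $\kappa_i/\lambda_i$. On a leaf of $E_i$ the map $M\to M_w$ is a similarity with constant ratio $\lambda_i$. The function $\sigma_i$ of $M_w$ is $\sigma_ie^{-\phi}$ times a power of $\lambda_i$. Applying (\ref{id}) to $M_w$ and using (\ref{lap}), we obtain
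\[
\Delta F=e^{-\phi}\sum_i(1-w\kappa_i)^{-2}\,Y_iA.
\]
The functions $(1-w\kappa_i)^{-2}$ of $w$ are linearly independent. So $\Delta F=0$ if and only if all $Y_iA$ vanish. \qed

For $g\ge2$ the system (\ref{Y}) is overdetermined. On holonomic hypersurfaces it can nevertheless be solved completely.

\head{Theorem 3}
{\it Every holonomic proper Dupin hypersurface in $E^n$ is locally congruent to the hypersurface $w=0$ of a system (\ref{coord}). The modulated solitons with this $w$ are exactly
\begin{equation}
{\cal F}=\frac{U(u)\ G(w-t)}{\det\Phi\ \prod_iH_i^{m_i/2}},\qquad \Delta_1U=\dots=\Delta_gU=0,\quad U\not\equiv0.\label{gen}
\end{equation}}

\head{Proof}
Fix a point $o\in M$ and let $L_i$ be the leaves through it. The principal foliations identify a neighbourhood of $o$ with $L_1\times\dots\times L_g$. On $L_i$ take stereographic coordinates $\uu_i$ centred at $o$, in which its metric is $f_i^{-2}|d\uu_i|^2$ with $f_i=1+\frac14K_i(o)|\uu_i|^2$. The leaves of $E_i$ are umbilical, so the flows of $\p_b$, $b\notin I_i$, map them conformally to one another. Hence $M$ has the metric $\sum h_i^2|d\uu_i|^2$, where $h_i=1/f_i$ on $L_i$ and $\p_b\log h_i=-\langle\eta_i,\p_b\rangle$ for $b\notin I_i$. The Euclidean metric takes the form (\ref{met}) with $H_i=h_i(1-w\kappa_i)$.

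\medskip
{\it Construction of $\Phi$.} For $a\in I_i$ put $\beta_{aj}=\p_aH_j/H_i$. This does not depend on $w$, by the Dupin condition if $j=i$ and by (\ref{eta}) if $j\ne i$. Let $\omega$ be the matrix of 1-forms $\omega_{ij}=\sum_{a\in I_i}\beta_{aj}\,du_a$. At fixed $w$ we have $dH=H\omega$, so $H\Omega=0$ for $\Omega=d\omega+\omega\wedge\omega$.

For $a\in I_i$ and $b\in I_j$, only rows $i$ and $j$ of $\Omega(\p_a,\p_b)$ can be non-zero. The form $\Omega$ does not depend on $w$, whereas $H_i$ and $H_j$ are linearly independent functions of $w$ if $i\ne j$. Hence $\Omega=0$, and there is a matrix $\Phi(u)$ with $d\Phi=-\omega\Phi$ and $\Phi(0)=I$. Its row $\Phi_i$ depends only on $\uu_i$. The product $H\Phi$ does not depend on $u$, so $H\Phi=(1,\dots,1)-w\mu$ with $\mu_i=\kappa_i(o)$. Formulae (\ref{d1}) and (\ref{d2}) hold as before.

On $L_i$ all rows of $\Phi$ except the $i$-th are those of $I$. Therefore $\Phi_{ii}=1/h_i=f_i$ there, and $f_i\Psi_i$ is the $i$-th standard column.

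\medskip
{\it The rows of $\Phi$ are quadratic.} Let $j\ne i$, $b\in I_j$, and $a,a'\in I_i$ with $a'\ne a$. Lam\'e's equations for the flat metric (\ref{met}) include
\[
\p_{a'}\beta_{aj}=\beta_{ai}\beta_{a'j},\qquad
\p_a\beta_{aj}+\p_b\beta_{bi}+\sum_{c\ne a,b}\beta_{ci}\beta_{cj}+\p_wH_i\,\p_wH_j=0,
\]
the first being absent if $m_i=1$. By (\ref{d2}) they become
\begin{equation}
(\p_a\p_{a'}\Phi_i)\Psi_j=0,\qquad
(\p_a^2\Phi_i)\Psi_j+(\p_b^2\Phi_j)\Psi_i=\sum_{c=1}^{n-1}\beta_{ci}\beta_{cj}+(\mu\Psi_i)(\mu\Psi_j).\label{lame}
\end{equation}
So the rows $\p_a\p_{a'}\Phi_i$ and $\p_a^2\Phi_i-\p_{a'}^2\Phi_i$ annihilate every $\Psi_j$ with $j\ne i$. On $L_i$ they also annihilate $\Psi_i$, because $\Phi_{ii}=f_i$. Since they depend only on $\uu_i$, they vanish. Thus $\p_a\p_{a'}\Phi_i=\delta_{aa'}C_i$ for all $a,a'\in I_i$, with some row $C_i(\uu_i)$.

Define $Q$ by (\ref{Q}). The second equation in (\ref{lame}) says that $\Psi_i^TQ\Psi_j=0$ for $i\ne j$. For $a\in I_i$,
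\begin{equation}
\p_aQ=-\Phi_i^T\,\p_aC_i-\p_aC_i^T\,\Phi_i.\label{dQ}
\end{equation}
With (\ref{d1}) this shows that $\p_a(\Psi_l^TQ\Psi_l)=0$ for $a\notin I_l$. We may therefore evaluate $\Psi_l^TQ\Psi_l$ on $L_l$. There, by (\ref{eta}),
\[
\Psi_l^TQ\Psi_l=(\mu\Psi_l)^2+\sum_c\beta_{cl}^2-2C_l\Psi_l
=f_l^{-2}\Big(\kappa_l^2+|\eta_l|^2+\tfrac14K_l^2|\uu_l|^2-K_lf_l\Big)=0.
\]
Hence $Q=0$. As $\Phi_i\ne0$, (\ref{dQ}) shows that $C_i$ is constant. So $\Phi$ has the form (\ref{Phi}), and $Q(0)=0$ is (\ref{con}). Our coordinates now have the same metric as (\ref{coord}), and so differ from (\ref{coord}) by an isometry of $E^n$.

\medskip
{\it The amplitudes.} Since $R^2J$ does not depend on $w$, the solutions of the transport equation are $F=R\,U(u)$. By (\ref{conj}), $\Delta F=R\sum H_i^{-2}\Delta_iU$. The $H_i^{-2}$ are linearly independent functions of $w$, and (\ref{gen}) follows. \qed

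If all $m_i=1$, then $U$ is a polynomial of degree at most one in each variable, and the amplitudes span a space of dimension $2^{n-1}$.

Theorem 3 also shows that Theorem 1 is exhaustive. Say that an orthogonal system $(v_1,\dots,v_{n-1},w)$ is of {\it Prus--Sym type} if (\ref{helm}) has, for all $k$, a non-zero R-separated solution in which the $w$-factor is $e^{ikw}$ and the other factors do not depend on $k$. The product $F$ of these other factors then satisfies (\ref{sys}). By Theorem 2, on an open dense set the hypersurfaces $w=\mathrm{const}$ are locally proper Dupin. They are holonomic, since the coordinate lines of an orthogonal system are lines of curvature. So the system is there locally (\ref{coord}), up to an isometry, a shift and a choice of sign of $w$, and changes of variables within the blocks.

In $E^4$ there are Dupin hypersurfaces that are not holonomic. We now show that none of them is a front. Thus, unlike in $E^3$, the Dupin condition alone does not suffice.

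\head{Theorem 4}
{\it Let $n\le4$. Near each point of an open dense subset of its domain, every modulated soliton in $E^n$ is given by (\ref{gen}), after an isometry and a shift of $w$. For each $n\ge5$ there is a modulated soliton that is nowhere of this form.}

\head{Proof}
Both parts use one formula. Identify $E^5$ with the real traceless symmetric $3\times3$ matrices, with $|X|^2=\tr X^2$. Write $X=O\,\mathrm{diag}(\xi_1,\xi_2,\xi_3)\,O^T$ with $O\in SO(3)$ and $\xi_1>\xi_2>\xi_3$. Put $\xi_{jl}=\xi_j-\xi_l$, $V=\xi_{12}\xi_{13}\xi_{23}$ and $\vartheta=O^{-1}dO$. The metric is $\sum d\xi_j^2+2\sum_{j<l}\xi_{jl}^2\vartheta_{jl}^2$, with volume density proportional to $V$.

Let $D_{jl}$ be the left-invariant fields dual to $\vartheta_{jl}$, and let $\Delta_\xi$ be the Laplacian of the plane $\sum\xi_j=0$. From $\Delta_\xi V=0$ we get $V^{-1/2}\Delta_\xi V^{1/2}=\frac14\Delta_\xi\log V=-\frac12\sum_{j<l}\xi_{jl}^{-2}$. This gives the standard radial decomposition
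\begin{equation}
\Delta(V^{-1/2}\varphi)=V^{-1/2}\Big(\Delta_\xi\varphi+\sum_{j<l}\frac{(D_{jl}^2+1)\varphi}{2\,\xi_{jl}^2}\Big).\label{rad}
\end{equation}
The orbits $\xi=\mathrm{const}$ in the unit sphere $S^4$ are Cartan's isoparametric hypersurfaces.

\medskip
{\it The case $n\le4$.} Work on the open dense set where the multiplicities are locally constant. By Theorems 2 and 3 we need only exclude a front that is proper Dupin and, on some open part, nowhere holonomic. This requires $n=4$ and $g=3$.

Pinkall \cite{Pi} classified such Dupin hypersurfaces (see also \cite[\S5]{CC}). Locally, on an open dense set, they are Lie equivalent either to a cylinder, tube or hypersurface of revolution over a Dupin surface, or to a part of Cartan's hypersurface. Those of the first kind are holonomic, and Lie transformations preserve principal distributions. So suppose that a front is Lie equivalent to a part of Cartan's hypersurface.

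Identify the oriented sphere of centre $x$ and radius $t$ with the event $(x,t)$. It is classical that Lie transformations then become conformal transformations of compactified Minkowski space, which is covered by $S^4\times\mathbb R$ (for the three-dimensional problem compare \cite{KK}). The spheres in oriented contact with the front form the null hypersurface $t=w$. By (\ref{sys}) it carries the solution $F\,\delta(w-t)$ of the wave equation. By conformal invariance we obtain a non-zero local solution $\tilde F\,\delta(\theta-t)$ of the conformal wave equation on $S^4\times\mathbb R$, whose operator is $\Delta_{S^4}-\frac94-\p_t^2$. Here $\theta$ is, up to a constant, the signed distance from a Cartan hypersurface. The factor $\tilde F$ matters only on $t=\theta$, so we may take it independent of $t$.

The coefficients of $\delta'$ and $\delta$ must vanish. The first gives the transport equation, so $\tilde F=V^{-1/2}A(O)$. The second gives $\Delta_{S^4}\tilde F=\frac94\tilde F$. This says that $V^{-1/2}A(O)$, which is homogeneous of degree $-\frac32$, is harmonic in $E^5$. The three functions $\xi_{jl}^{-2}$ are linearly independent, so (\ref{rad}) gives
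\[
D_{12}^2A=D_{13}^2A=D_{23}^2A=-A.
\]
The iterated derivatives of $A$ span a non-zero $\mathfrak{so}(3)$-module. Reordering the $D_{jl}$ in a product changes it only by terms of lower order. So, by induction on the order, the module is spanned by the eight functions $D_{12}^{\epsilon_1}D_{13}^{\epsilon_2}D_{23}^{\epsilon_3}A$ with $\epsilon_j\in\{0,1\}$. The Casimir operator $\sum D_{jl}^2$ is central and acts on this module as $-3$. But its eigenvalues on finite-dimensional modules are $-\ell(\ell+1)$ with $2\ell=0,1,2,\dots$, that is, $0,-\frac34,-2,-\frac{15}4,\dots$ This is a contradiction.

\medskip
{\it The case $n\ge5$.} The matrix entry $O_{11}$ satisfies $D_{12}^2O_{11}=D_{13}^2O_{11}=-O_{11}$ and $D_{23}O_{11}=0$. In the Cartesian coordinates $z=\sqrt{3/2}\,\xi_1$, $r=\xi_{23}/\sqrt2$ of the $\xi$-plane, (\ref{rad}) gives
\[
\Delta\Big(\frac{O_{11}\,\psi(z,r)}{\sqrt{\xi_{12}\xi_{13}}}\Big)=\frac{O_{11}}{\sqrt{\xi_{12}\xi_{13}}}\Big(\psi_{,zz}+\psi_{,rr}+\frac1r\,\psi_{,r}\Big).
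\]
The last bracket is the axially symmetric Laplacian of $E^3$. Take for $\psi$ a spherical wave centred at the point $\xi^0=\frac13(2,-1,-1)$ of the axis $r=0$. We obtain a modulated soliton in $E^5$:
\begin{equation}
{\cal F}=\frac{O_{11}}{\sqrt{\xi_{12}\xi_{13}}}\;\frac{G(w-t)}{w},\qquad w=|\xi-\xi^0|.\label{ver}
\end{equation}
Its fronts lie on tubes around a Veronese surface. Differentiating $N=w^{-1}O\,\mathrm{diag}(\xi-\xi^0)\,O^T$ shows that $D_{12}$ and $D_{13}$ are principal directions with the simple curvatures $(\xi_{12}^{-1}-1)/w$ and $(\xi_{13}^{-1}-1)/w$. The remaining curvature $-1/w$ is double. Since $[D_{12},D_{13}]=\pm D_{23}$, the fronts are nowhere holonomic, whereas those of (\ref{gen}) are holonomic.

For $n>5$ take (\ref{ver}) independent of the additional Cartesian variables. The two curvatures remain simple on a dense set, and the same argument applies. \qed

Our last result is global. By a {\it closed front} we mean a compact, connected, real analytic component of a front, with $F$ and $w$ single-valued near it. Analyticity is automatic if $F$ has no zeros there, because $w$ solves the elliptic equation $\dv(F^2\nabla w)=0$ and $F$ is analytic.

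\head{Theorem 5}
{\it Let $n\ge2$. A modulated soliton with a closed front exists in $E^n$ if and only if $n$ is odd. One whose closed front has a constant number of distinct principal curvatures exists if and only if $n\in\{3,5,7,9,13\}$.}

\head{Proof}
{\it Necessity.} Let $M$ be a closed front and $A=F|_M$. Choose $p\in M$ such that $A(p)\ne0$ and the multiplicities are constant near $p$. Fix $i$. By Theorem 2 the leaf $L$ of $E_i$ through $p$ is an open part of a sphere or plane $\Sigma$. As $M$ is analytic and compact, it contains all of $\Sigma$, and $\Sigma$ is a sphere.

Let $s$ be the determinant of the quadratic form of $\kappa_i(p)-S$ on the normal bundle of $\Sigma$ in $M$, with $s=1$ if $g=1$. It is analytic on $\Sigma$, and $|s|=\sigma_i^2$ on $L$. We show that $s$ has no zeros.

Near $p$ label the leaves of $E_i$ by parameters $y^\alpha$. Let $Z_\alpha$ be the fields orthogonal to $E_i$ and dual to $dy^\alpha$. The quantities $\kappa_i$, $c=N+\kappa_ix$ and $\tau=\langle N,x\rangle+\frac12\kappa_i|x|^2$ are constant on leaves, so they are functions of $y$. Put
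\[
\Theta(x,y)=\langle c(y),x\rangle-\tfrac12\kappa_i(y)|x|^2-\tau(y).
\]
On $M$ we have $\Theta=0$ and $\nabla_x\Theta=N$, hence also $\Theta_{,\alpha}=0$. Differentiating the last two identities along the fields $Z_\alpha$ gives
\[
V_\alpha:=\nabla_x\Theta_{,\alpha}=(\kappa_i-S)Z_\alpha,\qquad \langle V_\alpha,Z_{\alpha'}\rangle=-\Theta_{,\alpha\alpha'}.
\]
So on $L$ the products $\langle V_\alpha,Z_{\alpha'}\rangle$ are polynomials in $x$. The derivative of $V_\alpha$ along $X\in E_i$ is $-\kappa_{i,\alpha}X$, which is orthogonal to every $V_{\alpha'}$. So the products $\langle V_\alpha,V_{\alpha'}\rangle$ are constant on $L$. Thus
\[
1/s=\det\langle V_\alpha,Z_{\alpha'}\rangle\big/\det\langle V_\alpha,V_{\alpha'}\rangle
\]
agrees on $L$ with a polynomial. By analyticity the product of $s$ and this polynomial is $1$ on all of $\Sigma$, so $s$ has no zeros.

Now $A|s|^{-1/2}$ is analytic on $\Sigma$ and not identically zero. By (\ref{Y}) and analytic continuation it is an eigenfunction of $\Delta_\Sigma$ with eigenvalue $\frac14m_i(m_i-2)K_i$. The eigenvalues of $\Delta_\Sigma$ are $-\ell(\ell+m_i-1)K_i$ with $\ell=0,1,\dots$ Equating them gives $(2\ell+m_i-1)^2=1$, so $\ell=0$ and $m_i=2$.

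This holds for every $i$, whence $n=2g+1$. If $g$ is constant on $M$, then $M$ is a compact embedded proper Dupin hypersurface. By Thorbergsson's theorem \cite{Th} such a hypersurface has $g\in\{1,2,3,4,6\}$.

\medskip
{\it Existence.} In $E^3$ take the spherical wave. Suppose that ${\cal F}(x',x_n,t)$ is a soliton in $E^n$ with a closed front $M$, translated into the half-space $x_n>0$. Then $|y|^{-1}{\cal F}(x',|y|,t)$, with $y\in E^3$, is a soliton in $E^{n+2}$. It has a closed front diffeomorphic to $M\times S^2$. This covers all odd $n$.

For $g=1,2,3,4,6$ the sphere $S^{2g+1}$ contains a compact hypersurface with $g$ distinct constant principal curvatures, all of multiplicity two. These are the principal adjoint orbits of $U(2)$, $SU(2)\times SU(2)$, $SU(3)$, $Sp(2)$ and $G_2$ (see \cite{CR}). Let $M\subset E^{2g+1}$ be a stereographic image from a point off the orbit. It is proper Dupin, since all $m_i=2$. A conformal map multiplies all the differences $\kappa_i-\kappa_j$ by one and the same function. Hence the $\sigma_i$ are constant multiples of one another, and $A=\sigma_1$ satisfies all the equations (\ref{Y}). By Theorem 2, $M$ is a closed front. \qed

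For $n\ge5$ and non-holonomic fronts, Theorem 2 is a criterion and not a list. We leave open which of these Dupin hypersurfaces admit a non-zero solution of (\ref{Y}). In particular, we do not know whether a front with only simple principal curvatures must be holonomic when $n\ge5$.

\end{document}
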